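\documentclass[a4paper,11pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}
\usepackage{mathpazo}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bil}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Aut}{Aut}

\title[On Stein quotients of the unit ball and the Lie ball]{On Stein quotients
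of the unit ball and the Lie ball by unipotent discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the quotient of the unit ball or of the Lie ball by a
unipotent discrete group is Stein if and only if the orbits of the Zariski
closure of this group are totally real. One explicit exhaustion function covers
all cases. The criterion is due to Miebach, who stated it in terms of a single
orbit. We show that for Lie balls of dimension at least four it is necessary to
look at all orbits.
\end{abstract}

\maketitle

\section{Introduction}

When a compact group acts holomorphically on a Stein manifold, the maximum of
the translates of a plurisubharmonic exhaustion is an invariant plurisubharmonic
exhaustion. For a proper action of a non-compact group the supremum of these
translates is infinite. One may, however, start instead from a plurisubharmonic
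function that tends to $-\infty$ along every orbit. In this note we use such a
function to decide which quotients of the unit ball $\mathbb{B}_n$ and of the
Lie ball $\mathbb{L}_n$ by unipotent discrete groups are Stein.

Quotients by infinite cyclic discrete groups are Stein for the unit ball
by~\cite{FabIan} and for all bounded homogeneous domains by~\cite{Mie10}.
Abelian unipotent groups acting on $\mathbb{B}_n$ were treated in~\cite{Ch}, and
arbitrary unipotent groups acting on $\mathbb{B}_n$ or $\mathbb{L}_n$ are the
subject of Miebach's paper~\cite{Mie}. Sarem~\cite{Sa} has since characterized
the parabolic Stein quotients of $\mathbb{B}_n$ by reduction to~\cite{Mie}.
Related quotients by complex unipotent groups, arising from products of Lie
balls, are studied in~\cite{Ku}.

Let $D$ be $\mathbb{B}_n$ or $\mathbb{L}_n$ and let $\Aut^0(D)=KAN$ be an
Iwasawa decomposition. A discrete group of automorphisms is \emph{unipotent} if
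it can be conjugated into $N$, so we consider discrete subgroups
$\Gamma\subset N$. The Zariski closure $N_\Gamma=\exp(\lie{n}_\Gamma)$ of
$\Gamma$ in $N$ is a connected group in which $\Gamma$ is cocompact,
see~\cite[Chapter~II]{Ra}. Our aim is a simple proof of the following result.

\begin{thm}\label{Thm:main}
Let $D$ be the unit ball or the Lie ball. For a discrete subgroup
$\Gamma\subset N$ the following are equivalent.
\begin{enumerate}[(a)]
\item The manifold $D/\Gamma$ is Stein.
\item The manifold $D/\Gamma$ is holomorphically convex.
\item Every $N_\Gamma$-orbit in $D$ is totally real.
\end{enumerate}
\end{thm}

This is the main theorem of~\cite{Mie}, with one correction. In that paper a
base point $p_0\in D$ is fixed, the algebra $\lie{n}_\Gamma$ is called
\emph{totally real} if the orbit $N_\Gamma\cdot p_0$ is totally real,
and~\cite[Theorem~1.4]{Mie} asserts that $D/\Gamma$ is Stein exactly when
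$\lie{n}_\Gamma$ is totally real. Condition~(c) asks for this at every base
point. The next proposition recovers the formulation with a fixed base point,
except in one case, where that formulation is false. We denote by $N_0$ the
Heisenberg subgroup of $N$ described in Section~\ref{Subsect:model}.

\begin{prop}\label{Prop:base}
Let $p_0\in D$ be the base point.
\begin{enumerate}[(1)]
\item Suppose that $D=\mathbb{B}_n$, or that $D=\mathbb{L}_n$ with $n\leq3$, or
that $D=\mathbb{L}_n$ and $\Gamma\not\subset N_0$. Then $D/\Gamma$ is Stein if
and only if $N_\Gamma\cdot p_0$ is totally real.
\item For every $n\geq4$ there is a discrete group $\Gamma\subset N_0$ such that
$N_\Gamma\cdot p_0$ is totally real in $\mathbb{L}_n$ but $\mathbb{L}_n/\Gamma$
is not Stein.
\end{enumerate}
\end{prop}

The argument in~\cite{Mie} enlarges $\lie{n}_\Gamma$, separately for each of the
two domains, to a maximal totally real subalgebra, and then studies the action
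of the complexified group. It relies on the closedness of orbits of unipotent
groups, on the triviality of certain holomorphic principal bundles, on the
Steinness of $N_\Gamma^\C/\Gamma$ (\cite{GH}, \cite{L}), and on theorems of
Harvey--Wells and Docquier--Grauert. We need none of these steps. For
(b)$\Rightarrow$(c) we apply the maximum principle to one family of disks. For
(c)$\Rightarrow$(a) we write down an exhaustion function and invoke the solution
of the Levi problem in the following form, see~\cite{Na}
or~\cite[Theorem~1]{AN}.

\begin{thm*}[Grauert, Narasimhan]
A complex manifold carrying a continuous strictly plurisubharmonic function with
relatively compact sublevel sets is Stein.
\end{thm*}

Here a continuous function $\rho$ is strictly plurisubharmonic if, locally and
for some $\varepsilon>0$, the function $\rho-\varepsilon\norm{z}^2$ is
plurisubharmonic.

The note is organized as follows. Section~\ref{Sect:gen} contains the
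construction of invariant plurisubharmonic functions. In
Section~\ref{Sect:balls} we prove Theorem~\ref{Thm:main} for both domains at
once, and in Section~\ref{Sect:base} we prove Proposition~\ref{Prop:base}.

\section{A result for arbitrary domains}\label{Sect:gen}

In this section we construct invariant plurisubharmonic functions for actions
that can be put in triangular form. The model is $\R$ acting on $\C$ by
translations. There $\abs{z}^2-\re(z^6)$ is strictly subharmonic, tends to
$-\infty$ along each orbit, and is at least $\abs{z}^2$ at the point where the
orbit meets the imaginary axis. The second term plays the same role as the
Gaussian factor in a classical theta series.

Let $\Omega\subset\C^n$ be a domain. We say that a function $R$ on
$\R^p\times\Omega$ has \emph{polynomial growth} if there is an integer $d\geq1$
such that $(1+\norm{t})^{-d}R(t,z)$ is bounded on $\R^p\times B$ for every
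compact set $B\subset\Omega$.

\begin{lem}\label{Lem:sup}
Let $L$ be a subgroup of $\Aut(\Omega)$ and let $g\colon\R^r\to L$ be a
surjective map such that $g(t)z$ is polynomial in $(t,z)$. Suppose that
$s_1,\dotsc,s_r\in\mathcal{O}(\Omega)$ satisfy
\begin{equation}\label{Eqn:triangular}
s_j\bigl(g(t)z\bigr)=t_j+R_j(t_1,\dotsc,t_{j-1},z)\qquad(1\leq j\leq r),
\end{equation}
where each $R_j$ has polynomial growth. Then there is a continuous $L$-invariant
strictly plurisubharmonic function $\rho\colon\Omega\to[0,\infty)$ such that
every $L$-orbit contains a point $z'$ with $\norm{z'}^2\leq\rho(z')$.
\end{lem}

\begin{proof}
Let $d$ be a common growth exponent for $g(t)z$ and all $R_j$. Choose an odd
integer $q>d$ and put $\nu_j:=2q^{r+1-j}$ for $1\leq j\leq r+1$. Thus
$\nu_j\equiv2\bmod4$, $\nu_{r+1}=2$ and $\nu_j>d\nu_{j+1}$. We define
\begin{equation*}
\psi(z):=\norm{z}^2-\re\sum_{j=1}^rs_j(z)^{\nu_j}\qquad\text{and}\qquad
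\rho(z):=\sup_{\ell\in L}\psi(\ell z).
\end{equation*}
The function $\rho$ is $L$-invariant. Given $z$,
equation~\eqref{Eqn:triangular} allows us to choose $t_1,\dotsc,t_r$ one after
the other so that all $s_j$ are purely imaginary at $z':=g(t)z$. Then
$s_j(z')^{\nu_j}\leq0$ for all $j$, whence
\begin{equation}\label{Eqn:lower}
\rho(z)=\rho(z')\geq\psi(z')\geq\norm{z'}^2\geq0.
\end{equation}

For every even $\nu\geq2$ there is a constant $C_\nu$ such that
\begin{equation*}
\re\bigl((t+R)^\nu\bigr)\geq\tfrac12t^\nu-C_\nu\abs{R}^\nu
\qquad(t\in\R,\ R\in\C).
\end{equation*}
Indeed, for small $\delta>0$ the left-hand side is at least $\frac12t^\nu$ if
$\abs{R}\leq\delta\abs{t}$, and otherwise both $t$ and $t+R$ are $O(\abs{R})$.
Now let $z$ vary in a closed ball $B\subset\Omega$. Up to constant factors,
$\norm{g(t)z}^2$ is bounded by $1+\sum_l\abs{t_l}^{2d}$ and $\abs{R_j}^{\nu_j}$
is bounded by $1+\sum_{l<j}\abs{t_l}^{d\nu_j}$. In these bounds the exponent of
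$\abs{t_l}$ never exceeds $d\nu_{l+1}$. Hence there is a constant $C$ with
\begin{equation*}
\psi\bigl(g(t)z\bigr)\leq C+\sum_{l=1}^r\Bigl(C\abs{t_l}^{d\nu_{l+1}}
-\tfrac12\abs{t_l}^{\nu_l}\Bigr)\qquad(t\in\R^r,\ z\in B).
\end{equation*}
The right-hand side is negative outside a compact set $T\subset\R^r$.
By~\eqref{Eqn:lower} we therefore have
$\rho=\max_{t\in T}\psi\circ g(t)$ on $B$, so $\rho$ is finite and continuous.

Finally, the Levi form of $\psi\circ g(t)$ at $z$ is
$v\mapsto\norm{d(g(t))_zv}^2$. Since $T\times B$ is compact, it is bounded below
by $\varepsilon\norm{v}^2$ with one $\varepsilon>0$ for all
$(t,z)\in T\times B$. In the interior of $B$ the continuous function
$\rho-\varepsilon\norm{z}^2$ is thus a supremum of plurisubharmonic functions,
hence plurisubharmonic.
\end{proof}

\section{The case of the unit ball and the Lie ball}\label{Sect:balls}

We first describe both domains by one formula and express total reality of an
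orbit as a rank condition on a matrix. A left inverse of this matrix will then
provide the functions required in Lemma~\ref{Lem:sup}.

\subsection{A common model}\label{Subsect:model}

We write $\bil{u}{v}:=\sum u_jv_j$ for the standard complex \emph{bilinear} form
on $\C^m$. For $\mathbb{L}_n$ let $m:=n-2$ and let $\Sigma$ be the upper
half-plane. For $\mathbb{B}_n$, including $\mathbb{B}_1=\mathbb{L}_1$, let
$m:=n-1$ and $\Sigma:=\{i\}$. In both cases we use the unbounded realization
\begin{equation*}
D=\bigl\{z=(a,u,w)\in\Sigma\times\C^m\times\C;\ h(z)>0\bigr\},\qquad
h(z):=\im w-\frac{\norm{\im u}^2}{\im a},
\end{equation*}
regarded as a domain in $\C^n$, with base point $p_0=(i,0,i)$. The group $N$,
which is unique up to conjugation, consists of the maps
\begin{equation}\label{Eqn:N}
(a,u,w)\mapsto\bigl(a+\tau,\ u+x+ay,\ w+c+2\bil{y}{u}+a\bil{y}{y}\bigr),
\end{equation}
where $\tau,c\in\R$ and $x,y\in\R^m$, with $\tau=0$ in the case of the unit
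ball. These maps preserve $\im a$ and $h$. We let $N_0$ be the subgroup defined
by $\tau=0$.

\begin{rem}
These realizations are classical. For the Lie ball the coordinates are those
of~\cite[Sections~4.1 and~4.2]{Mie}: in the tube over the Lorentz cone one sets
$a=z_n-z_{n-1}$, $u=(z_1,\dotsc,z_{n-2})$ and $w=z_n+z_{n-1}$. For the unit ball
the substitution $w'=w+\frac{i}{2}\bil{u}{u}$ turns $D$ into the Siegel domain
$\{\im w'>\frac12\norm{u}^2\}$ and the maps~\eqref{Eqn:N} into its Heisenberg
translations.
\end{rem}

The Lie algebra $\lie{n}$ consists of the vector fields
\begin{equation*}
X(\tau,x,y,c):=\tau\partial_a+\sum_{j=1}^m(x_j+ay_j)\partial_{u_j}+
\bigl(c+2\bil{y}{u}\bigr)\partial_w,
\end{equation*}
and $\lie{n}^\C$ is obtained by allowing complex parameters. The bracket is
\begin{equation}\label{Eqn:bracket}
\bigl[X(\tau,x,y,c),X(\tau',x',y',c')\bigr]=
X\bigl(0,\ \tau y'-\tau'y,\ 0,\ 2\bil{x}{y'}-2\bil{x'}{y}\bigr).
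\end{equation}
Integrating successively in $a$, $u$ and $w$, one sees that $\exp(X)z$ is
polynomial in $(X,z)$ and that $\exp X(\tau,x,y,c)$ adds $\tau$ to $a$. If
$\tau=0$, it adds $x+ay$ to $u$.

\subsection{Totally real orbits}

To a discrete group $\Gamma\subset N$ we attach the real vector space
\begin{equation*}
V:=\bigl\{(x,y)\in\R^m\times\R^m;\ X(0,x,y,c)\in\lie{n}_\Gamma
\text{ for some }c\in\R\bigr\}
\end{equation*}
and, for $a\in\C$, the complex linear map
\begin{equation*}
E(a)\colon V^\C\to\C^m,\qquad E(a)(x,y):=x+ay.
\end{equation*}

\begin{lem}\label{Lem:rank}
The $N_\Gamma$-orbit through $z=(a,u,w)\in D$ is totally real if and only if
$E(a)$ is injective. If $E(a)$ is not injective, then
$\partial_w\in\lie{n}_\Gamma$ and the real subspace $E(a)V$ of $\C^m$ contains a
complex line.
\end{lem}

\begin{proof}
The field $X(\tau,x,y,c)\in\lie{n}^\C$ vanishes at $z$ precisely when
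\begin{equation*}
\tau=0,\qquad x+ay=0,\qquad c=-2\bil{y}{u}.
\end{equation*}
As $a\notin\R$, no non-zero element of $\lie{n}$ vanishes at $z$. Hence
$N_\Gamma\cdot z$ is totally real if and only if no non-zero element of
$\lie{n}_\Gamma^\C$ vanishes at $z$. By the displayed equations this holds when
$E(a)$ is injective.

Suppose now that $(x,y)\neq0$ lies in the kernel of $E(a)$, so that $x=-ay$ and
$y\neq0$. For a suitable $c\in\C$ the algebra $\lie{n}_\Gamma^\C$ contains
$X(0,x,y,c)$ and $X(0,\ol{x},\ol{y},\ol{c})$. By~\eqref{Eqn:bracket} their
bracket is $2(\ol{a}-a)\norm{y}^2\partial_w\neq0$. Consequently
$\partial_w\in\lie{n}_\Gamma$, and $X\bigl(0,x,y,-2\bil{y}{u}\bigr)$ is a
non-zero element of $\lie{n}_\Gamma^\C$ that vanishes at $z$. Moreover, for
every $\lambda\in\C$ the map $E(a)$ sends
$\ol{\lambda}(x,y)+\lambda(\ol{x},\ol{y})\in V$ to $\lambda(a-\ol{a})\ol{y}$.
Thus $\C\ol{y}\subset E(a)V$.
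\end{proof}

\subsection{Proof of Theorem~\ref{Thm:main}}

Stein manifolds are holomorphically convex by definition, so two implications
remain.

\begin{proof}[Proof that (b) implies (c)]
Suppose that some orbit is not totally real. By Lemma~\ref{Lem:rank} we have
$\partial_w\in\lie{n}_\Gamma$, and there are $a\in\Sigma$ and $e\in\C^m$ with
$\C e\subset E(a)V$ and $\norm{e}^2=2\im a$. The orbit
$M:=N_\Gamma\cdot(a,0,i)$ contains every point $(a,u,w)$ with $u\in\C e$ and
$h(a,u,w)=1$. Indeed, within $M$ we can reach any such $u$ while keeping $a$
fixed, we can then adjust $\re w$ freely, and $\im w$ is determined by $h=1$.

For $b>1$ consider the holomorphic disk
\begin{equation*}
f_b(\lambda):=\Bigl(a,\ \lambda e,\ ib-\frac{i\lambda^2\bil{e}{e}}{2\im a}
\Bigr),\qquad\abs{\lambda}^2\leq b-1.
\end{equation*}
The identity $\re\bil{u}{u}+2\norm{\im u}^2=\norm{u}^2$ gives
$h\bigl(f_b(\lambda)\bigr)=b-\abs{\lambda}^2$. So the disk lies in $D$ and its
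boundary lies in $M$. The set $M/\Gamma$ is compact, and by the maximum
principle its holomorphically convex hull in $D/\Gamma$ contains the images of
all the centers $f_b(0)$. Since $h$ descends to a continuous function on
$D/\Gamma$ and $h\bigl(f_b(0)\bigr)=b$ is unbounded, this hull is not compact.
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
Fix a basis $v_1,\dotsc,v_k$ of $V$ and view $E(a)$ as an $m\times k$ matrix
with entries in $\C[a]$. By Lemma~\ref{Lem:rank} its $k\times k$ minors have no
common zero in $\Sigma$, so their monic greatest common divisor $\Delta$ has no
zero in $\Sigma$. Cramer's rule and B\'ezout's identity yield a polynomial
matrix $Q$ with $QE=\Delta I_k$. Thus $P:=Q/\Delta$ satisfies $P(a)E(a)=I_k$ for
all $a\in\Sigma$. (If $k=0$, this step is void.)

Choose $X_j=X(0,v_j,c_j)\in\lie{n}_\Gamma$ for $1\leq j\leq k$. Let $X_0$ be an
element of $\lie{n}_\Gamma$ with $\tau=1$, if there is one, and let
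$X_{k+1}:=\partial_w$, if this field belongs to $\lie{n}_\Gamma$. When $X_0$ or
$X_{k+1}$ does not exist, the corresponding index is left out below and the
corresponding variable is read as $0$. The $X_j$ form a basis of
$\lie{n}_\Gamma$. Since $N_\Gamma=(N_\Gamma\cap N_0)\exp(\R X_0)$ and
$\partial_w$ is central, every element of $N_\Gamma$ has the form
\begin{equation*}
g(t):=\exp(t_{k+1}X_{k+1})\exp(t_1X_1+\dotsb+t_kX_k)\exp(t_0X_0).
\end{equation*}
Define holomorphic functions on $D$ by
\begin{equation*}
s_0:=a,\qquad(s_1,\dotsc,s_k):=P(a)u,\qquad s_{k+1}:=w.
\end{equation*}
Write $\exp(t_0X_0)z=(a+t_0,u',w')$, where $u'$ and $w'$ are polynomial in
$(t_0,z)$. The $u$-component of $g(t)z$ is $u'+E(a+t_0)(t_1,\dotsc,t_k)$, and
therefore
\begin{align*}
s_0\bigl(g(t)z\bigr)&=t_0+a,\\
(s_1,\dotsc,s_k)\bigl(g(t)z\bigr)&=(t_1,\dotsc,t_k)+P(a+t_0)u',\\
s_{k+1}\bigl(g(t)z\bigr)&=t_{k+1}+\text{a polynomial in }(t_0,\dotsc,t_k,z).
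\end{align*}
This is the triangular form~\eqref{Eqn:triangular}. The term $P(a+t_0)u'$ has
polynomial growth. For the unit ball $P=P(i)$ is constant, and for the Lie ball
$\abs{\Delta(a+t_0)}\geq(\im a)^{\deg\Delta}$ because the zeros of $\Delta$ lie
in the closed lower half-plane.

Let $\rho$ be the function given by Lemma~\ref{Lem:sup} for $L=N_\Gamma$ and set
\begin{equation*}
\varphi:=\rho+\frac{1}{\im a}+\frac{1}{h}.
\end{equation*}
The functions $\im a$ and
$h=\min_{y\in\R^m}\bigl(\im w+2\bil{y}{\im u}+\norm{y}^2\im a\bigr)$ are
positive and concave on $D$, so their reciprocals are convex and in particular
plurisubharmonic. Hence $\varphi$ is continuous, $N_\Gamma$-invariant and
strictly plurisubharmonic. By Lemma~\ref{Lem:sup}, every $N_\Gamma$-orbit in
$\{\varphi\leq b\}$, $b>0$, meets the compact set
\begin{equation*}
\bigl\{z\in D;\ \norm{z}^2\leq b,\ \im a\geq1/b,\ h(z)\geq1/b\bigr\}.
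\end{equation*}
As $\Gamma$ is cocompact in $N_\Gamma$, the set $\{\varphi\leq b\}/\Gamma$ is
compact. The theorem of Grauert and Narasimhan now shows that $D/\Gamma$ is
Stein.
\end{proof}

\begin{rem}
The disks $f_b$ express the same obstruction as the punctured disk bundle over
an elliptic curve in~\cite[Section~3.1]{Mie}. Similar disks are used on complex
solvmanifolds in~\cite{FG}. That paper also takes maxima over translates by the
Malcev hull, for plurisubharmonic functions that are already invariant under the
discrete group. An exhaustion built from a boundary term and an invariant
plurisubharmonic function appears, for a different quotient,
in~\cite[Section~5]{Ku}.
\end{rem}

\section{The role of the base point}\label{Sect:base}

By Theorem~\ref{Thm:main} and Lemma~\ref{Lem:rank}, the quotient $D/\Gamma$ is
Stein if and only if $E(a)$ is injective for all $a\in\Sigma$, whereas
$N_\Gamma\cdot p_0$ is totally real if and only if $E(i)$ is injective. In this
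section we compare the two conditions.

\subsection{Cases in which one orbit suffices}

\begin{proof}[Proof of Proposition~\ref{Prop:base}(1)]
We show that injectivity of $E(a)$ does not depend on $a\in\Sigma$. For the unit
ball $\Sigma$ is a point. For $\mathbb{L}_n$ with $n\leq3$ we have $m\leq1$.
Since $E(a)$ kills no non-zero real vector, it is then injective exactly when
$\dim V\leq1$.

If $\Gamma\not\subset N_0$, then $\lie{n}_\Gamma$ contains an element with
$\tau=1$, and~\eqref{Eqn:bracket} shows that $V$ is stable under the nilpotent
map $S(x,y):=(y,0)$. Hence $\mathrm{id}+(a-i)S$ is an automorphism of $V^\C$,
and $E(a)=E(i)\circ\bigl(\mathrm{id}+(a-i)S\bigr)$.
\end{proof}

\subsection{A counterexample}

\begin{proof}[Proof of Proposition~\ref{Prop:base}(2)]
Here $m\geq2$. Let $e_1,e_2$ be the first two standard basis vectors of $\R^m$
and put
\begin{equation*}
\Lambda:=\Z(e_1,e_2)\oplus\Z(-4e_2,e_1)\subset\R^m\times\R^m.
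\end{equation*}
In the parameters of~\eqref{Eqn:N} the group law of $N_0$ reads
\begin{equation*}
(x,y,c)(x',y',c')=\bigl(x+x',\ y+y',\ c+c'+2\bil{y}{x'}\bigr).
\end{equation*}
Thus $\Gamma:=\Lambda\times\Z$ is a discrete subgroup of $N_0$. Its Zariski
closure is $V\times\R$, where $V$ is the real span of $\Lambda$. The columns of
$E(a)$ are $e_1+ae_2$ and $ae_1-4e_2$, and they are linearly dependent exactly
when $a^2+4=0$. So $E(i)$ is injective and $E(2i)$ is not. This means that
$N_\Gamma\cdot p_0$ is totally real while $\mathbb{L}_n/\Gamma$ is not Stein.
\end{proof}

\begin{rem}
In the notation of~\cite[Section~4.1]{Mie} this example is
\begin{equation*}
\lie{n}_\Gamma=\R(\xi_1+\xi_2')\oplus\R(\xi_1'-4\xi_2)\oplus\R\zeta.
\end{equation*}
In the tube domain the orbit through $ie_n$ is totally real and the orbit
through $2ie_n$ is not, so~\cite[Proposition~1.2]{Mie} confirms that the
quotient is not Stein. The step that fails is in the last paragraph
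of~\cite[Section~4.3]{Mie}. It uses that the complexified group acts freely over
every point $a$ of the upper half-plane, which does not follow from freeness
over $a=i$. The result of~\cite{Mie} for the unit ball, on which~\cite{Sa}
builds, is not affected.
\end{rem}

\subsection{Concluding remarks}

For the Lie ball the criterion is easy to test. The minors of $E(a)$ have real
coefficients, so $\mathbb{L}_n/\Gamma$ is Stein if and only if the minors of
size $\dim V$ have no common non-real zero.

Miebach asks in~\cite[Section~5.3]{Mie} whether (c) implies (a) for every
bounded homogeneous domain. We do not answer this question.
Lemma~\ref{Lem:sup} holds on any domain, but we do not know whether total
reality of all orbits always provides functions
satisfying~\eqref{Eqn:triangular}.

\end{document}
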